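\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Failure of Krein's bang-bang principle for the higher eigenvalues of composite membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maximize the $k$-th Dirichlet eigenvalue of a membrane whose density has prescribed mass and
lies between two positive constants. For strings, Krein showed that the optimal density takes only
the two extreme values, whatever $k$. The same holds in every dimension when $k=1$. We prove that
this bang-bang principle fails for every $k\ge2$, in every smooth bounded domain of every dimension
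$d\ge2$, when the heavy material is scarce and the contrast is large. Each maximizer is then
analytic, with intermediate values, on an open set, and the problem of arranging two materials
optimally has no solution. For a ball made almost entirely of the heavy material, we find the exact
contrast at which the principle breaks down. It is about $3.39$ for the second eigenvalue of the
disk, and it tends to $1$ along a sequence of indices. Hence the principle fails for every pair of
materials.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^2$ boundary. The squared
frequencies of a membrane of density $\rho$, fixed along $\partial\Omega$, are the eigenvalues
$\lambda_1(\rho)<\lambda_2(\rho)\le\cdots$ of
\begin{equation}\label{eq:eig}
-\Delta u=\lambda\rho u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
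\end{equation}
Suppose that two materials of densities $0<\alpha<\beta$ are available, and that the heavy one must
fill a fraction $\theta\in(0,1)$ of the volume. If mixing is allowed, the admissible densities form
the convex set
\[
\M=\Big\{\rho\in L^\infty(\Omega):\ \alpha\le\rho\le\beta,\quad
\int_\Omega\rho=\big((1-\theta)\alpha+\theta\beta\big)|\Omega|\Big\}.
\]
Its extreme points are the \emph{bang-bang} densities $\alpha+(\beta-\alpha)\chi_E$ with
$|E|=\theta|\Omega|$. They describe the membranes built without mixing.

Krein \cite{Krein} determined the extremizers of all the eigenvalues of a string, and they are
bang-bang. The extension of his work to membranes was taken up by Friedland \cite{Friedland} and by
Cox and McLaughlin \cite{CM}, who characterized the extremizers for small $k$. We refer to
\cite[Chapter 9]{Henrot} for a survey. For $k=1$, both minimizers and maximizers are bang-bang, and
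much is known about the shape and regularity of the minimizers \cite{CGIKO,CKT}. For higher
eigenvalues, optimal designs have been computed by rearranging two-valued densities \cite{KaoSu}.
Lamberti and Provenzano \cite{LP} showed that the symmetric functions of the eigenvalues have no
critical point under the mass constraint alone, so that the pointwise bounds play an essential role.

The classical argument for the bang-bang property requires the optimal eigenvalue to be simple. This
is automatic for a string and for $k=1$, but maximizing $\lambda_k$ tends to push it against
$\lambda_{k+1}$. To our knowledge, the following question has therefore remained open.
\begin{center}
\emph{For $d\ge2$ and $k\ge2$, are the maximizers of $\lambda_k$ over $\M$ bang-bang?}
\end{center}

Optimal densities with a continuum of values do occur in related problems. On a closed manifold and
without pointwise bounds, they are the energy densities of harmonic maps into spheres
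\cite{Nadirashvili,EI,NS,KS,Vinokurov}. For Steklov eigenvalues with a bounded boundary density, Kao
and Mohammadi \cite{KM} obtained bang-bang minimizers and noted that maximizers need not be bang-bang.
In these problems the eigenfunctions may form a map of constant length on the whole support of the
density. The Dirichlet condition forbids this in \eqref{eq:eig}.

We answer the question in the negative, and examine two aspects of it.
\begin{enumerate}
\item \textbf{The role of the domain and of the index.} The failure requires no symmetry. It occurs
for every $\Omega$ and every $k\ge2$ (Theorem \ref{th:general}).
\item \textbf{The role of the materials.} The failure does not require a large contrast. In a ball
we compute the critical contrast, which comes arbitrarily close to $1$ (Theorem \ref{th:ball}).
\end{enumerate}

\subsection{Main results}

We study the following problem.
\begin{center}
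\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Optimal density problem.} \emph{Given $k\ge1$, $0<\alpha<\beta$ and $\theta\in(0,1)$, solve}
\begin{equation}\tag{$\mathcal P_k$}\label{P}
\max_{\rho\in\M}\lambda_k(\rho).
\end{equation}
\end{minipage}}
\end{center}
The set $\M$ is weak-$*$ compact and $\lambda_k$ is weak-$*$ continuous on it \cite{CM}, so
maximizers exist. Bang-bang densities are weak-$*$ dense in $\M$. Therefore the shape optimization
problem
\begin{equation}\tag{$\mathcal S_k$}\label{S}
\sup\big\{\lambda_k\big(\alpha+(\beta-\alpha)\chi_E\big):\ E\subset\Omega\text{ measurable},\
|E|=\theta|\Omega|\big\}
\end{equation}
has the same value as \eqref{P}. It has a solution if and only if some maximizer of \eqref{P} is
bang-bang. All proofs are given in Section \ref{sec:proofs}.

\subsubsection{First properties}

For minimization, multiplicity is harmless. The following elementary fact, in the spirit of
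\cite{Friedland,CM,KM}, is included for comparison.

\begin{proposition}\label{pr:min}
For every $k\ge1$, every minimizer of $\lambda_k$ over $\M$ is bang-bang.
\end{proposition}

Our first theorem describes the only way in which a maximizer can fail to be bang-bang.

\begin{theorem}\label{th:structure}
Let $\rho$ solve \eqref{P} and set $\lambda=\lambda_k(\rho)$. There is a map $U=(u_1,\dots,u_N)$,
whose components are eigenfunctions for $\lambda$ and where $N$ is at most the multiplicity of
$\lambda$, such that almost everywhere
\begin{equation}\label{eq:opt}
\rho=\beta\ \text{ on }\{|U|<1\},\qquad \rho=\alpha\ \text{ on }\{|U|>1\},\qquad
\lambda\rho=|\nabla U|^2\ \text{ on }\{|U|=1\}.
\end{equation}
Moreover, $\{\alpha<\rho<\beta\}$ coincides up to a null set with an open set $G$. In $G$, the map
$U$ is a real-analytic harmonic map into $\mathbb S^{N-1}$, and $\rho$ is real-analytic. If $\lambda$
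is simple, then $G$ is empty.
\end{theorem}

\subsubsection{The bang-bang property fails in every domain}

\begin{theorem}\label{th:general}
Let $k\ge2$. There is $c=c(\Omega,k)>0$ such that, if
\[
\theta\le c\qquad\text{and}\qquad \frac\alpha\beta\le c\,\theta^2,
\]
then no solution of \eqref{P} is bang-bang. In particular, \eqref{S} has no solution. For every
solution $\rho$ of \eqref{P}, the eigenvalue $\lambda_k(\rho)$ is multiple and the open set $G$ is
nonempty.
\end{theorem}

Thus a graded membrane does strictly better than every arrangement of the two pure materials. The
proof does not identify the maximizers. It shows that a bang-bang maximizer would have a positive
$k$-th eigenfunction.

\subsubsection{The critical contrast in a ball}

Let $\Omega$ be the unit ball and let $\ell\ge1$ be an integer. Set
$F_\ell(r)=r^{1-d/2}J_{\ell+d/2-1}(r)$, let $p_\ell$ be the first positive zero of $F_\ell'$, and
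define
\[
\kappa_\ell=\frac{p_\ell^2}{\ell(\ell+d-2)} .
\]
If $\xi$ is a positive zero of $F_\ell$, then $\xi^2$ is an eigenvalue of the ball with density $1$.

\begin{theorem}\label{th:ball}
Let $\Omega$ be the unit ball, let $\xi$ be a positive zero of $F_\ell$, and let $k$ be the smallest
index with $\lambda_k(1)=\xi^2$. Fix $\alpha$ and $\beta$. The following holds for all $\theta$
sufficiently close to $1$.
\begin{enumerate}
\item If $\beta/\alpha<\kappa_\ell$, then every solution of \eqref{P} is bang-bang.
\item If $\beta/\alpha>\kappa_\ell$, then no solution of \eqref{P} is bang-bang. Every solution
satisfies $\rho>\alpha$ a.e., and its values other than $\beta$ tend uniformly to
$\beta/\kappa_\ell$ as $\theta\to1$.
\end{enumerate}
Furthermore, $\kappa_\ell>1$ and $\kappa_\ell\to1$ as $\ell\to\infty$.
\end{theorem}

The second eigenvalue corresponds to $\ell=1$. There $\kappa_1\approx3.39$ for $d=2$ and
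$\kappa_1\approx2.17$ for $d=3$. In the second case of the theorem, the light material is never used
in pure form. Taking $\ell$ large gives the following consequence.

\begin{corollary}
Let $\Omega$ be a ball and let $0<\alpha<\beta$ be arbitrary. For infinitely many $k$, there is
$\theta\in(0,1)$ such that \eqref{S} has no solution.
\end{corollary}

\subsection{Tools and notations}

We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $x=(x',y)$ with $x'\in\R^{d-1}$.

\paragraph{Elliptic equations.}
Eigenfunctions of \eqref{eq:eig} belong to $W^{2,p}(\Omega)$ for all $p<\infty$, hence to
$C^{1,1/2}(\overline\Omega)$. A nonzero solution of $-\Delta u=Vu$ with $V\in L^\infty$, in a
connected open set, cannot vanish on a set of positive measure \cite{dFG}. We call this \emph{unique
continuation}. If $w\in W^{2,p}$ with $p>d$, then $w$ has a second order Taylor expansion at almost
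every point, and its first and second derivatives vanish a.e.\ on each level set \cite{EG}.

\paragraph{Nondegeneracy.}
The next lemma is the usual nondegeneracy argument for the obstacle problem \cite{Caffarelli}.

\begin{lemma}\label{le:nondeg}
Let $w\in W^{2,p}(B_r(x))$ with $p>d$, and let $\eta>0$. If $\Delta w\ge\eta$ a.e.\ on $\{w>0\}$ and
$w<\eta r^2/(2d)$ on $\partial B_r(x)$, then $w(x)\le0$.
\end{lemma}

\begin{proof}
The function $w-\eta|\cdot-x|^2/(2d)$ is subharmonic in the open set $B_r(x)\cap\{w>0\}$ and
nonpositive on its boundary. Hence it cannot be positive at $x$.
\end{proof}

\paragraph{An upper bound for eigenvalues.}
The following estimate is proved in Appendix \ref{app}.

\begin{lemma}\label{le:upper}
There is $C=C(\Omega,k)$ such that $\lambda_k(\rho)\le C\big(\int_\Omega\rho\big)^{-2}$ whenever
$0<\operatorname{ess\,inf}\rho$ and $\rho\le1$.
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

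\subsection{First order optimality conditions for Problem \eqref{P}}

We prove \eqref{eq:opt} by the standard treatment of multiple eigenvalues \cite{Cox,EI}. Let $\rho$
be a maximizer, and let $X$ be the eigenspace of $\lambda=\lambda_k(\rho)$. Take $\rho'\in\M$ and
$h=\rho'-\rho$. By perturbation theory \cite{Kato}, the eigenvalues of $\rho+th$ that issue from
$\lambda$ are $\lambda(1-t\tau_i)+o(t)$. Here the $\tau_i$ are the eigenvalues of the form
$\int hu^2$ on $X$, relative to $\int\rho u^2$. By maximality, they cannot all be negative. Hence
\[
\min_{\rho'\in\M}\ \max_{W\in\mathcal K}\int_\Omega(\rho'-\rho)W\ge0,\qquad
\mathcal K=\Big\{\sum_iu_i^2:\ u_i\in X,\ \sum_i\int_\Omega\rho u_i^2=1\Big\}.
\]
The set $\mathcal K$ is convex, compact and finite-dimensional. The minimax theorem provides
$W\in\mathcal K$ such that $\rho$ minimizes $\int\rho'W$ over $\rho'\in\M$. After diagonalization,
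$W=|U|^2$, where $U$ has at most $\dim X$ components.

By the bathtub principle, there is $b\in\R$ such that $\rho=\beta$ on $\{W<b\}$ and $\rho=\alpha$ on
$\{W>b\}$. Since $W>0$ a.e.\ and $\rho\not\equiv\alpha$, we have $b>0$. We rescale $U$ so that $b=1$.
Finally,
\begin{equation}\label{eq:W}
\Delta W=2|\nabla U|^2-2\lambda\rho W ,
\end{equation}
and $\Delta W=0$ a.e.\ on $\{W=1\}$. This gives \eqref{eq:opt}.

\subsection{Proof of Proposition \ref{pr:min}}

Let $\rho$ be a minimizer, and suppose that $A=\{\alpha+\eta<\rho<\beta-\eta\}$ has positive measure
for some $\eta>0$. Let $X_k$ be spanned by the first $k$ eigenfunctions. Choose a small nonzero
$h\in L^\infty$, vanishing outside $A$, with $\int h=0$ and $\int huv=0$ for all $u,v\in X_k$. Then
$\rho'=\rho+h\in\M$, and the Rayleigh quotients of $\rho$ and $\rho'$ agree on $X_k$.

Take $u\in X_k\setminus\{0\}$ orthogonal in $L^2(\rho')$ to the first $k-1$ eigenfunctions of
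$\rho'$. Its quotient is at least $\lambda_k(\rho')$ and at most $\lambda_k(\rho)$. Since
$\lambda_k(\rho)\le\lambda_k(\rho')$, these three numbers are equal. So $u$ is an eigenfunction for
both densities, with the same eigenvalue. Thus $hu=0$, which contradicts unique continuation. \qed

\subsection{Proof of Theorem \ref{th:structure}}

It remains to study the intermediate values. Define the open set
\[
G=\operatorname{int}\{W=1\}\cap\{\lambda\alpha<|\nabla U|^2<\lambda\beta\}.
\]
By \eqref{eq:opt}, $\alpha<\rho<\beta$ a.e.\ in $G$. Conversely, at almost every point $x_0$ of
$\{\alpha<\rho<\beta\}$ we have
\[
\lambda\alpha<|\nabla U(x_0)|^2<\lambda\beta,\qquad W(x)=1+o(|x-x_0|^2).
\]
By \eqref{eq:opt}, \eqref{eq:W} and continuity, there is $\eta>0$ such that, near $x_0$,
\[
\Delta(W-1)\ge\eta\ \text{ on }\{W>1\},\qquad \Delta(1-W)\ge\eta\ \text{ on }\{W<1\}.
\]
For small $r$ we have $|W-1|<\eta r^2/(2d)$ in $B_{2r}(x_0)$. Apply Lemma \ref{le:nondeg} to
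$\pm(W-1)$ in $B_r(x)$, for each $x\in B_r(x_0)$. We obtain $W=1$ in $B_r(x_0)$, so $x_0\in G$.

In $G$, the $C^{1,1/2}$ map $U$ solves $-\Delta U=|\nabla U|^2U$ with $|U|=1$. It is therefore smooth,
hence analytic \cite{Morrey}, and so is $\rho=|\nabla U|^2/\lambda$. If $\lambda$ is simple, then
$N=1$ and $U$ is locally constant in $G$. This forces $G=\emptyset$. \qed

\subsection{Proof of Theorem \ref{th:general}}

By homogeneity we may take $\beta=1$. Suppose that the first assertion is false. Then there are
$\theta_n\to0$ and $\alpha_n$ with $\alpha_n/\theta_n^2\to0$, for which \eqref{P} has a bang-bang
maximizer $\rho_n$. Let $U_n$ be given by Theorem \ref{th:structure}, and set
\[
W_n=|U_n|^2,\qquad \eps_n=\lambda_k(\rho_n)^{-1/2},\qquad \gamma_n=\alpha_n\lambda_k(\rho_n).
\]
The number of components of $U_n$ may be unbounded. No constant below depends on it. The proof has
four steps.
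\begin{itemize}
\item[\bf Step 1.] The length of $U_n$ is at most $1+o(1)$.
\item[\bf Step 2.] Blow-up limits at scale $\eps_n$ are rigid if they have no mass in a half-space.
\item[\bf Step 3.] The heavy material lies within $O(\eps_n)$ of $\partial\Omega$.
\item[\bf Step 4.] Some component of $U_n$ is positive in $\Omega$.
\end{itemize}

\paragraph{Step 1: a priori bounds.}
We have $\|\rho_n\|_{L^d}\to0$ and
$\int\rho_nu^2\le C\|\rho_n\|_{L^d}\int|\nabla u|^2$ on $H_0^1(\Omega)$. Hence $\eps_n\to0$. Since
$\int\rho_n\ge\theta_n|\Omega|$, Lemma \ref{le:upper} gives $\gamma_n\le C\alpha_n/\theta_n^2\to0$.

Let $\tau\in H_0^1(\Omega)$ solve $-\Delta\tau=1$, and let $M_n=\max|U_n|$. In the open set
$\{|U_n|>1\}\Subset\Omega$ we have $-\Delta U_n=\gamma_nU_n$, and so
$-\Delta|U_n|\le\gamma_nM_n$. The maximum principle gives $|U_n|\le1+\gamma_nM_n\tau$ in $\Omega$.
For large $n$ this implies $M_n\le2$. As $\tau\le C\delta$, we conclude that
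\begin{equation}\label{eq:sup}
W_n\le1+C\gamma_n\delta\quad\text{in }\Omega .
\end{equation}

\paragraph{Step 2: rigidity of blow-up limits.}
Given $z_n\in\overline\Omega$, we move $z_n$ to the origin, rotate, and dilate by $1/\eps_n$.
Rescaled functions carry a tilde, so that $-\Delta\tilde U_n=\tilde\rho_n\tilde U_n$. We use two
cases.
\begin{itemize}
\item[(I)] $\delta(z_n)/\eps_n\to\infty$. The limit domain is $D=\R^d$.
\item[(B)] $z_n\in\partial\Omega$, and the inner normal is sent to the direction of increasing $y$.
The limit domain is $D=\{y>0\}$.
\end{itemize}
For each unit vector $e$, the function $\tilde U_n\cdot e$ and its Laplacian are bounded by $2$.
Elliptic estimates bound it in $C^{1,1/2}$, up to the boundary and uniformly in $n$ and $e$. Taking
the supremum over $e$ gives the same bound for $\tilde U_n$. In case (B), convergence in
$C^1_{\rm loc}(\overline D)$ is understood after flattening the boundary.

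Let $s(t)=\sin t$ for $|t|\le\pi/2$, and $s(t)=\pm1$ for $\pm t\ge\pi/2$.

\begin{lemma}\label{le:blowup}
Assume that $\tilde\rho_n\to0$ in $L^1_{\rm loc}(\{y>L\})$ for some $L\ge0$. Along a subsequence,
there are unit vectors $e_n$ and a function $u$, equal to $1$ in $\{y>L\}$, such that
$\tilde U_n-ue_n\to0$ in $C^1_{\rm loc}(\overline D)$. In case \emph{(I)} we have $u\equiv1$. In
case \emph{(B)} we have $u\ge s(y)$.
\end{lemma}

\begin{proof}
\emph{The limit is scalar.} In $\{y>L\}$, the set $\{\tilde W_n<1\}$, on which $\tilde\rho_n=1$, has
locally vanishing measure. By equicontinuity and \eqref{eq:sup}, $\tilde W_n\to1$ locally uniformly
there. Testing the rescaled form of \eqref{eq:W} gives $\nabla\tilde U_n\to0$ in
$L^2_{\rm loc}(\{y>L\})$, hence locally uniformly. So there are unit vectors $e_n$ with
$\tilde U_n-e_n\to0$ locally uniformly in $\{y>L\}$.

Along a subsequence, $\tilde\rho_n\to\rho$ weakly-$*$ and $\tilde U_n\cdot e_n\to u$ in
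$C^1_{\rm loc}(\overline D)$. Let $e_n'\perp e_n$ be any unit vectors. Every limit of
$\tilde U_n\cdot e_n'$ solves $-\Delta v=\rho v$ in $D$ and vanishes in $\{y>L\}$, so it is zero.
Therefore $\tilde U_n-ue_n\to0$ in $C^1_{\rm loc}(\overline D)$. The pair $(\rho,u)$ has the
following properties.
\begin{itemize}
\item[(a)] $u$ is bounded in $C^{1,1/2}(\overline D)$, $|u|\le1$, $u=1$ in $\{y>L\}$, and $u=0$ on
$\partial D$.
\item[(b)] $-\Delta u=\rho u$, $0\le\rho\le1$, and $\rho=1$ a.e.\ on $\{|u|<1\}$.
\item[(c)] There do not exist $k$ functions $\varphi\in C_c^\infty(D)$ with disjoint supports, each
satisfying $\int|\nabla\varphi|^2<\int\rho\varphi^2$.
\end{itemize}
Property (c) holds because such functions would give $\lambda_k(\rho_n)<\eps_n^{-2}$ for large $n$.
All three properties pass to limits of translates in $x'$.

Since $\Delta u=0$ a.e.\ on $\{|u|=1\}$, we have $-\Delta u=f(u)$, where $f(a)=a$ for $|a|<1$ and
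$f(\pm1)=0$. The functions $s_t=s(y-t)$ solve the same equation. Note that $a\mapsto f(a)-a$ is
nonincreasing on $[-1,1]$.

\medskip
\emph{Sliding.} We use the sliding method of Berestycki and Nirenberg \cite{BN}. Let $I=\R$ in case
(I) and $I=[0,\infty)$ in case (B). Set
\[
T=\inf\{t\in I:\ u\ge s_t\text{ in }D\}.
\]
By (a), $T\le L+\pi/2$. The lemma asserts that $T=\inf I$. Suppose instead that $T$ is an interior
point of $I$. Then $u\ge s_T$, and we claim that
\begin{equation}\label{eq:strict}
\inf_\Sigma\,(u-s_T)>0,\qquad\text{where }\
\Sigma=\overline D\cap\{|y-T|\le\pi/2-1/4\}.
\end{equation}

If not, some limit $(\bar\rho,\bar u)$ of translates in $x'$ satisfies $\bar u\ge s_T$, with equality
at a point of $\Sigma$. This point is not on $\partial D$, where $\bar u=0>s(-T)$. Near any contact
point in $D\cap\{|y-T|<\pi/2\}$ we have $-\Delta(\bar u-s_T)=\bar u-s_T\ge0$. The strong maximum
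principle then gives $\bar u=s_T$ in all of $D\cap\{|y-T|<\pi/2\}$. In case (B), the boundary
condition forces $T>\pi/2$. In both cases the slab $\{|y-T|\le\pi/2\}$ lies in $D$, and $\bar\rho=1$
a.e.\ in it.

Take $a<1$ close to $1$, and let $\psi(y)=\cos(a(y-T))$ for $|y-T|\le\pi/(2a)$, extended by zero.
Then
\[
\int\psi'^2=\frac{a\pi}2<\frac\pi2<\int_{|y-T|<\pi/2}\psi^2 .
\]
Multiply $\psi$ by a wide cut-off function of $x'$, mollify, and translate in $x'$. Since $d\ge2$,
this gives arbitrarily many disjointly supported functions with
$\int|\nabla\varphi|^2<\int\bar\rho\varphi^2$. This contradicts (c) and proves \eqref{eq:strict}.

By \eqref{eq:strict}, there is $t\in I$ with $T-1/4<t<T$ such that $u\ge s_t$ on $\Sigma$. The
function $w=(s_t-u)_+$ vanishes on $\Sigma$ and on $\partial D$. It also vanishes for $y\le t-\pi/2$,
where $s_t=-1$, and for $y\ge T+\pi/2$, where $u=1$. So it is supported in two slabs of width at most
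$1/2$. On $\{w>0\}$ we have $-\Delta w=f(s_t)-f(u)\le w$. We test this inequality with $w\zeta^2$,
where $\zeta=e^{-|x'|}$, and use the Poincar\'e inequality in each slab:
\[
4\pi^2\int w^2\zeta^2\le\int|\nabla(w\zeta)|^2\le\int w^2\big(\zeta^2+|\nabla\zeta|^2\big)
=2\int w^2\zeta^2 .
\]
Hence $w=0$, contrary to the definition of $T$.
\end{proof}

\paragraph{Step 3: location of the heavy material.}
Let $K_n$ be the essential support of $\rho_n-\alpha_n$. We begin with an observation, which is the
only place where the bang-bang hypothesis is used.
\begin{quote}
($*$) In case (I), the assumption of Lemma \ref{le:blowup} cannot hold if $z_n\in K_n$ for all $n$.
\end{quote}
Indeed, the lemma would give $\tilde U_n-e_n\to0$ in $C^1(\overline{B_2})$ along a subsequence. For
large $n$ we would have $1-\tilde W_n<1/(2d)$ in $B_2$, and
\[
\Delta(1-\tilde W_n)=2\tilde W_n-2|\nabla\tilde U_n|^2\ge1\quad\text{on }B_2\cap\{\tilde W_n<1\}.
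\]
Lemma \ref{le:nondeg} then yields $\tilde W_n\ge1$ in $B_1$. On $B_1\cap\{\tilde W_n=1\}$,
\eqref{eq:opt} gives $\tilde\rho_n=|\nabla\tilde U_n|^2<1$ a.e. As $\rho_n$ is bang-bang,
$\tilde\rho_n=\alpha_n$ a.e.\ in $B_1$. Thus $z_n\notin K_n$, which proves ($*$).

We now show that $L_n=\max_{K_n}\delta/\eps_n$ is bounded. Suppose that $L_n\to\infty$ along a
subsequence. Choose $R_n\to\infty$ so slowly that
\[
3R_n\le L_n,\qquad r_n:=R_n\eps_n\to0,\qquad R_n^d\theta_n\to0 .
\]
For large $n$, the open set $Z_n=\{x\in\Omega:\delta(x)>2r_n\}$ is connected. The set
\[
A_n=\{x\in Z_n:\ B_{r_n}(x)\cap K_n=\emptyset\}
\]
is closed in $Z_n$. It differs from $Z_n$, because $K_n$ meets $Z_n$.

The set $A_n$ is nonempty for large $n$. To see this, fix a ball compactly contained in $\Omega$. It
contains at least $C^{-1}r_n^{-d}$ disjoint balls of radius $2r_n$, and
$\int_\Omega\rho_n\le C\theta_n$. One of these balls, say $B_{2r_n}(x_n)$, therefore satisfies
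\[
\eps_n^{-d}\int_{B_{2r_n}(x_n)}\rho_n\le CR_n^d\theta_n\to0 .
\]
If $B_{r_n}(x_n)$ contained a point $z_n\in K_n$ for infinitely many $n$, the blow-up at $z_n$ would
satisfy $\tilde\rho_n\to0$ in $L^1_{\rm loc}(\R^d)$. This is excluded by ($*$), so $x_n\in A_n$.

By connectedness, $A_n$ has a boundary point $\bar x_n$ in $Z_n$. The ball $B_{r_n}(\bar x_n)$ misses
$K_n$, while its boundary contains a point $z_n\in K_n$. Since $\delta(z_n)>r_n$, the blow-up at
$z_n$ falls under case (I). After a rotation, the rescaled balls exhaust $\{y>0\}$, and
$\tilde\rho_n=\alpha_n\to0$ in them. This again contradicts ($*$). Hence there is $L\ge1$ such that
\begin{equation}\label{eq:layer}
\rho_n=\alpha_n\quad\text{a.e.\ in }\{\delta>L\eps_n\}.
\end{equation}

\paragraph{Step 4: a positive eigenfunction.}
By \eqref{eq:opt}, \eqref{eq:sup} and \eqref{eq:layer}, in $\{\delta>L\eps_n\}$ we have
\[
-\Delta U_n=\gamma_nU_n,\qquad 0\le W_n-1\le C\gamma_n\delta,\qquad
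2|\nabla U_n|^2=\Delta(W_n-1)+2\gamma_nW_n .
\]
Let $\delta(x)\ge2L\eps_n$ and $r=\delta(x)/2$. Test the last identity with a cut-off function
supported in $B_r(x)$. This shows that the mean of $|\nabla U_n|^2$ over $B_{r/2}(x)$ is at most
$C\gamma_n/r$. The entries of $\nabla U_n$ solve $-\Delta v=\gamma_nv$ in $B_r(x)$, and
$\gamma_nr^2\le1$ for large $n$. Summing the interior estimates for these entries, we get
\[
|\nabla U_n(x)|\le C\sqrt{\gamma_n/\delta(x)} .
\]
The right-hand side is integrable along the normals to $\partial\Omega$. Integrate along these
normals, and then inside a fixed connected compact subset of $\Omega$. We find that the oscillation
of $U_n$ on $\{\delta\ge2L\eps_n\}$ is $O(\sqrt{\gamma_n})$. So there are unit vectors $\bar e_n$ with
\begin{equation}\label{eq:bulk}
\sup_{\{\delta\ge2L\eps_n\}}|U_n-\bar e_n|\to0 .
\end{equation}

The function $v_n=U_n\cdot\bar e_n$ is a nonzero eigenfunction for
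$\lambda_k(\rho_n)>\lambda_1(\rho_n)$, so it is negative at some point. By \eqref{eq:bulk}, this
point lies within $2L\eps_n$ of $\partial\Omega$. We blow up at a nearest boundary point, as in case
(B). Then $\tilde v_n(0,y_n)<0$ for some $y_n\in(0,2L)$.

By \eqref{eq:layer}, Lemma \ref{le:blowup} applies with $L+1$ in place of $L$. Comparing its
conclusion with \eqref{eq:bulk} at the point $(0,2L+2)$ gives $e_n-\bar e_n\to0$. Thus
$\tilde v_n\to u\ge s(y)$ in $C^1_{\rm loc}(\overline D)$. Since $\tilde v_n(0,0)=0$,
\[
\frac{\tilde v_n(0,y)}y\longrightarrow\frac{u(0,y)}y\ge\frac{s(y)}y\ge\frac1{2L}
\qquad\text{uniformly for }y\in(0,2L].
\]
This contradicts $\tilde v_n(0,y_n)<0$ and proves the first assertion of the theorem. The others
follow from Theorem \ref{th:structure} and the equivalence stated after \eqref{S}. \qed

\subsection{Proof of Theorem \ref{th:ball}}

We again take $\beta=1$, and write $F$, $p$, $\kappa$ for $F_\ell$, $p_\ell$, $\kappa_\ell$.

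\paragraph{Step 1: the homogeneous ball.}
The function $F$ solves
\[
(r^{d-1}F')'=-r^{d-1}qF,\qquad q(r)=1-\frac{\ell(\ell+d-2)}{r^2}.
\]
We have $F(0)=0$, and $F,F'>0$ near $0$. So $F'$ stays positive as long as $q\le0$. Hence $q(p)>0$,
that is, $\kappa>1$. For $r\ge p$, Sonin's function satisfies
\[
\Big(F^2+\frac{F'^2}q\Big)'=-F'^2\Big(\frac{2(d-1)}{rq}+\frac{q'}{q^2}\Big),
\]
so it is strictly decreasing. Therefore $|F|$ attains its maximum only at $p$. By Rolle's theorem,
$p$ is smaller than the first positive zero of $F$. This zero is $\ell+o(\ell)$ \cite{Watson}, whence
$\kappa_\ell\to1$.

Set $\mu=\xi^2$ and $g(x)=F(\xi|x|)$. By Siegel's theorem \cite[\S15.28]{Watson}, $J_\nu$ and
$J_{\nu+m}$ have no common positive zero when $\nu\ge0$ is rational and $m\ge1$ is an integer. So the
eigenspace $X_0$ of $\mu$ consists of the products of $g$ with the spherical harmonics of degree
$\ell$. Let $N_0=\dim X_0$. By the addition theorem, every $L^2$-orthonormal basis $(\varphi_i)$ of
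$X_0$ satisfies
\begin{equation}\label{eq:add}
\frac1{N_0}\sum_i\varphi_i^2=\frac{g^2}{\int_\Omega g^2}.
\end{equation}

\paragraph{Step 2: first order expansion of the eigenvalues.}
It suffices to prove the conclusions along a subsequence of an arbitrary sequence $\theta_n\to1$,
with arbitrary maximizers $\rho_n$. We extract subsequences without mention. Set
\[
m_n=\int_\Omega(1-\rho_n)\to0,\qquad \sigma_n=\frac{1-\rho_n}{m_n}\,dx .
\]
The probability measures $\sigma_n$ converge weakly to a probability measure $\sigma$ on
$\overline\Omega$. Since $\rho_n\to1$ in $L^1$, the eigenvalues that tend to $\mu$ are exactly
$\lambda_k(\rho_n),\dots,\lambda_{k+N_0-1}(\rho_n)$. The corresponding orthonormal eigenfunctions
converge in $C^1(\overline\Omega)$ to an orthonormal basis $(\varphi_i)$ of $X_0$.

If $(\lambda,u)$ is an eigenpair for $\rho_n$ and $\varphi\in X_0$, Green's formula gives
\begin{equation}\label{eq:green}
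(\lambda-\mu)\int_\Omega u\varphi=\lambda m_n\int u\varphi\,d\sigma_n .
\end{equation}
It follows that $(\lambda_{k+i-1}(\rho_n)-\mu)/(\mu m_n)\to\int\varphi_i^2\,d\sigma$. The lowest of
these eigenvalues is at most their mean, so \eqref{eq:add} yields
\begin{equation}\label{eq:Lambda}
\Lambda:=\lim_{n\to\infty}\frac{\lambda_k(\rho_n)-\mu}{\mu m_n}\le\frac{\max g^2}{\int_\Omega g^2}.
\end{equation}

\paragraph{Step 3: the limit of $|U_n|$ is radial after normalization.}
Let $U_n$ be given by Theorem \ref{th:structure}. For large $n$ it has at most $N_0$ components. Set
$c_n=1/\|U_n\|_{L^2}$ and $V_n=c_nU_n$. Then $V_n\to V=g\,Y(x/|x|)$ in $C^1(\overline\Omega)$, where
$Y$ is a vector of spherical harmonics of degree $\ell$ and $\int|V|^2=1$. Summing \eqref{eq:green}
over the components gives $\Lambda=\int|V|^2\,d\sigma$.

By \eqref{eq:opt}, the measure $\sigma_n$ is carried by $\{|V_n|\ge c_n\}$, so that
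$c_n\le\max|V_n|$. The set $\{|V_n|>c_n\}$ has measure at most $m_n/(1-\alpha)$, which tends to $0$.
Hence $c_n\to\max|V|$, and $\sigma$ is carried by the set where $|V|$ is maximal. Therefore
\[
\Lambda=\max|V|^2=\max g^2\cdot\max|Y|^2 .
\]
By \eqref{eq:Lambda}, $\max|Y|^2\le1/\int g^2$. Since $\int|V|^2=1$, the right-hand side is the mean
of $|Y|^2$ over the sphere. So $|Y|$ is constant. Taking the spherical Laplacian of $|Y|^2$, we obtain
$|\nabla_{\mathbb S}Y|^2=\ell(\ell+d-2)|Y|^2$.

\paragraph{Step 4: conclusion.}
By Steps 1 and 3, $|V|$ is maximal exactly on the sphere $\{|x|=p/\xi\}$. There $\nabla g=0$, so
\[
\frac{|\nabla V|^2}{\mu|V|^2}=\frac{\ell(\ell+d-2)}{\mu\,(p/\xi)^2}=\frac1\kappa .
\]
The sets $\{|U_n|\ge1\}=\{|V_n|\ge c_n\}$ eventually lie in any neighbourhood of this sphere. Thus
\begin{equation}\label{eq:ratio}
\frac{|\nabla U_n|^2}{\lambda_k(\rho_n)|U_n|^2}\longrightarrow\frac1\kappa
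\qquad\text{uniformly on }\{|U_n|\ge1\}.
\end{equation}

Suppose that $1/\kappa<\alpha$. By \eqref{eq:opt} and \eqref{eq:ratio}, for large $n$ we have
$\rho_n<\alpha$ a.e.\ on $\{|U_n|=1\}$. This set is therefore null, and $\rho_n$ is bang-bang.

Suppose now that $1/\kappa>\alpha$. By \eqref{eq:W} and \eqref{eq:ratio}, for large $n$ the function
$|U_n|^2$ is subharmonic in the open set $\{|U_n|>1\}\Subset\Omega$. It equals $1$ on the boundary of
this set, so the set is empty. Consequently, almost everywhere, either $\rho_n=1$ or $\rho_n$ is
uniformly close to $1/\kappa\in(\alpha,1)$. The second alternative holds on a set of positive
measure, because $\theta_n<1$. \qed

\section{Conclusion and further comments}

\subsection{About the cases where Krein's principle survives}

By Theorem \ref{th:structure}, a maximizer is bang-bang whenever its $k$-th eigenvalue is simple.
This recovers the case $k=1$. For $k\ge2$, the bounds
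$\lambda_i(1)/\beta\le\lambda_i(\rho)\le\lambda_i(1)/\alpha$ show that it also applies when
\[
\frac\beta\alpha<\min\Big\{\frac{\lambda_k(1)}{\lambda_{k-1}(1)},\
\frac{\lambda_{k+1}(1)}{\lambda_k(1)}\Big\}.
\]
Hence Theorem \ref{th:general} cannot hold without some condition on the parameters.

The proof of that theorem also shows why strings behave differently. On an interval, an eigenfunction
may pass from $+1$ to $-1$ across a thin heavy layer, at the cost of one lower eigenvalue. For
$d\ge2$, such a layer extends in the tangential directions and creates arbitrarily many lower
eigenvalues. This is the contradiction with property (c) in Lemma \ref{le:blowup}.

\subsection{Comments and open issues}

The following questions are not settled here.
\begin{itemize}
\item The constant in Theorem \ref{th:general} comes from a compactness argument. We do not know its
size, nor whether the power $\theta^2$ is optimal when $\lambda_k(1)$ is simple.
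\item We have not located the graded region $G$ in the regime of Theorem \ref{th:general}, and we
have not studied the regularity of its boundary.
\item In the ball, the case $\beta/\alpha=\kappa_\ell$ remains open. So does the radial symmetry of
the maximizers for fixed $\theta<1$.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{le:upper}}\label{app}

We count cubes that carry a test function of low energy, in the spirit of Korevaar \cite{Korevaar}.
Set $\lambda=\lambda_k(\rho)\ge\lambda_1(1)$, and extend $\rho$ by zero. Fix a cube
$Q_0\supset\Omega$ of side $r_0\ge\lambda_1(1)^{-1/2}$. To each dyadic subcube $Q$ of side $r$,
attach a function $\varphi_Q$, compactly supported in the interior of $3Q$, with $\varphi_Q=1$ on $Q$
and $\int|\nabla\varphi_Q|^2=C_0r^{d-2}$. Call $Q$ \emph{good} if $\int_Q\rho\le C_0r^{d-2}/\lambda$,
and \emph{bad} otherwise.

There are at most $Cr^{1-d}$ bad cubes of side $r$. Indeed, those with $3Q\not\subset\Omega$ meet
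$\Omega$, so they lie within $Cr$ of $\partial\Omega$. For the others, $\varphi_Q$ has Rayleigh
quotient less than $\lambda$. No $k$ of these functions can have disjoint supports, so there are at
most $3^d(k-1)$ such cubes.

Let $h\in(\lambda^{-1/2}/2,\lambda^{-1/2}]$ be a dyadic side length. The cube $Q_0$ is covered by the
bad cubes of side $h$ and the maximal good cubes of side $r\ge h$. Each of the latter is $Q_0$ or a
child of a bad cube, so there are at most $Cr^{1-d}$ of side $r$. Summing over dyadic $r$ and using
$\rho\le1$, we obtain
\[
\int_\Omega\rho\le C\sum_{r\ge h}r^{1-d}\,\frac{r^{d-2}}\lambda+Ch^{1-d}h^d
\le\frac C{\lambda h}+Ch\le C\lambda^{-1/2}.
\]
This proves the lemma. \qed

\end{document}
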